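\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\inte}{int}

\title{Stable automatic continuity for diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study abstract homomorphisms from the group $\Diff_0(M)$ of smooth, isotopically trivial diffeomorphisms of a closed manifold of dimension at least two to an arbitrary separable topological group. We show that any such homomorphism is continuous on the symmetry group of every vector field whose zeros lie in a complex of positive codimension. It follows that diffeomorphism groups have automatic continuity after one stabilization: a homomorphism defined on $\Diff_0(M \times S^1)$ is always continuous on $\Diff_0(M)$. We also obtain automatic continuity for the stable group $\bigcup_k \Diff_0(M\times T^k)$, and continuity on all compact Lie subgroups. Automatic continuity for $\Diff_0(M)$ itself remains open.
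\end{abstract}

\maketitle

\section{Introduction}

A topological group has \emph{automatic continuity} if all of its homomorphisms to separable topological groups are continuous. This property was established for the homeomorphism groups of the line and circle by Rosendal and Solecki \cite{RS}, of compact surfaces by Rosendal \cite{Rosendal}, and of compact manifolds and their interiors by Mann \cite{Mann1, Mann2}. Bestvina, Domat and Rafi \cite{BDR} have since determined for which stable surfaces of infinite type it holds. For diffeomorphism groups the problem is open. The closest result is Hurtado's theorem \cite{Hurtado} that homomorphisms between diffeomorphism groups of closed manifolds are continuous, whose proof relies on the target being a diffeomorphism group.

In this paper the target is arbitrary. The proofs for homeomorphism groups have two parts. A diagonal argument first finds a small set such that the homomorphism is under control on all maps supported there. This set is then expanded, by a bounded number of homeomorphisms close to the identity, until it covers the manifold. The first part survives in the smooth category. The second does not, because diffeomorphisms close to the identity nearly preserve volume. We replace it with a diagonal argument over centralizers of finite groups, which controls diffeomorphisms of full support. The price is that these diffeomorphisms must have a symmetry.

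Our results are phrased using a relative form of the Steinhaus condition of \cite{RS}.

\begin{definition}
A subset $W$ of a topological group $G$ is \emph{countably syndetic} if it is symmetric, contains the identity, and $G$ is the union of countably many of its left translates. A subgroup $L \subset G$ is \emph{Steinhaus in $G$}, with \emph{exponent} $n$, if $W^n$ contains a neighborhood of the identity in $L$ for every countably syndetic $W \subset G$.
\end{definition}

If $L$ is Steinhaus in $G$, then every homomorphism $\phi$ from $G$ to a separable group $H$ is continuous on $L$. The argument is that of \cite[Prop. 2]{RS}: given a neighborhood $U$ of the identity in $H$, choose a symmetric neighborhood $U_0$ with $U_0^{2n} \subset U$. Then $W = \phi^{-1}(U_0^2)$ is countably syndetic, and $\phi(W^n) \subset U$.

For a closed smooth manifold $M$, let $\Diff_0(M)$ be the identity component of the group of $C^\infty$ diffeomorphisms, with the $C^\infty$ topology. For a smooth vector field $X$ on $M$, let
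\[ \Diff(M,X) = \{ f \in \Diff_0(M) \mid f_*X = X \}. \]
Call a compact subset of $M$ \emph{thin} if it lies in a topologically embedded finite simplicial complex of dimension less than $\dim M$ whose open simplices are smoothly embedded. Compact submanifolds of positive codimension are thin, as are proper analytic subsets of a closed connected analytic manifold \cite{Loj}. Our main result is the following.

\begin{theorem} \label{thm:main}
Let $M$ be a closed connected manifold of dimension $d \geq 2$, and let $X$ be a smooth vector field on $M$ whose zero set is thin. Then $\Diff(M,X)$ is Steinhaus in $\Diff_0(M)$, with exponent depending only on $d$. Hence every homomorphism from $\Diff_0(M)$ to a separable group is continuous on $\Diff(M,X)$.
\end{theorem}

These subgroups can be very large. For the field tangent to the circles of $N \times S^1$, the symmetry group contains all of $\Diff_0(N)$. In this case, once $W$ is given, a finite symmetry is enough.

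\begin{theorem} \label{thm:cover}
Let $N$ be a closed connected manifold of positive dimension. There exists $n$, depending only on $\dim N$, with the following property. For every countably syndetic set $W \subset \Diff_0(N \times S^1)$ there is $q \in \N$ such that $W^n$ contains a neighborhood of the identity in the centralizer of the order $q$ rotation of the circle factor.
\end{theorem}

In other words, the Steinhaus condition holds for all diffeomorphisms of $N \times S^1$ close to the identity, once they are lifted through a suitable finite self-covering. With $q=1$ this would be automatic continuity for $\Diff_0(N\times S^1)$. We have not been able to take that last step, and we do not settle the problem for any one group $\Diff_0(M)$.

It is essential in Theorem \ref{thm:main} that the homomorphism be defined on all of $\Diff_0(M)$. If $X$ generates a minimal linear flow on the torus $T^d$, then $\Diff(T^d,X)$ is the group of translations, which has many discontinuous endomorphisms.

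The next section gives applications and questions. The proofs occupy Sections \ref{sec:tools}--\ref{sec:general}.

\section{Stabilization and Lie subgroups}

Our first application says that automatic continuity holds after taking a product with any other closed manifold.

\begin{corollary} \label{cor:product}
Let $M$ and $N$ be closed connected manifolds of positive dimension. Then $\Diff_0(M) \times \Diff_0(N)$ is Steinhaus in $\Diff_0(M \times N)$. In particular, a homomorphism from $\Diff_0(M\times N)$ to a separable group is continuous on $\Diff_0(M)$.
\end{corollary}

\begin{proof}
Let $Y$ be a vector field on $N$ with finitely many zeros. The field $(0,Y)$ on $M \times N$ has thin zero set and is preserved by $\Diff_0(M) \times \{\id\}$, so this subgroup is Steinhaus in $\Diff_0(M \times N)$. The same holds for the other factor, and so for the product, with twice the exponent.
\end{proof}

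Define the \emph{stable diffeomorphism group} of $M$ to be the union of the groups $\Diff_0(M \times T^k)$ under the inclusions $f \mapsto f \times \id$. Give it the finest group topology for which the inclusion of each $\Diff_0(M \times T^k)$ is continuous. This topology is Hausdorff, since it refines the topology of uniform convergence on $M \times (S^1)^{\N}$.

\begin{corollary}
The stable diffeomorphism group of any closed connected manifold has automatic continuity.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:product}, a homomorphism to a separable group is continuous on each $\Diff_0(M \times T^k)$. The topology pulled back from the target is therefore a group topology for which all the inclusions are continuous.
\end{proof}

Next we consider finite dimensional subgroups.

\begin{corollary} \label{cor:lie}
Let $\alpha: L \to \Diff_0(M)$ be a smooth action of a connected Lie group on a closed connected manifold of dimension at least two. Suppose that $L$ is compact, or that $L$ is semisimple with finite center, or that the action is locally free or real analytic. Then $\phi \circ \alpha$ is continuous for every homomorphism $\phi$ from $\Diff_0(M)$ to a separable group.
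\end{corollary}

\begin{proof}
We claim that the Lie algebra of $L$ has a basis $\xi_1, \ldots, \xi_k$ such that each $\xi_i$ acts either trivially or by a vector field with thin zero set. For a locally free or analytic action, any basis will do. In the other two cases, the generators of circle subgroups span the Lie algebra. For compact $L$ this holds because each one-parameter subgroup lies in a torus. For semisimple $L$ with finite center, their span is an ideal containing the Lie algebra of a maximal compact subgroup, so it contains each simple factor. The fixed set of a nontrivial smooth circle action is a submanifold of positive codimension, and the claim follows.

A flow preserves its own generator, so by Theorem \ref{thm:main} each map $t \mapsto \phi\alpha(\exp t\xi_i)$ is continuous. Since $(t_1, \ldots, t_k) \mapsto \exp(t_1\xi_1) \cdots \exp(t_k \xi_k)$ is a chart at the identity, $\phi\circ\alpha$ is continuous.
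\end{proof}

\begin{example}
By \cite{Kallman}, the group $\mathrm{SO}(3)$ embeds in the permutation group of a countable set, necessarily discontinuously. Corollary \ref{cor:lie} shows that such an embedding never extends to $\Diff_0(S^2)$, even after enlarging the target to any other separable group.
\end{example}

\begin{example}
The homeomorphism group of a compact metrizable space is separable, as is the isometry group of a separable metric space. Thus, an arbitrary action of $\Diff_0(M)$ by homeomorphisms of the Hilbert cube, or by isometries of a separable Banach space, restricts to a continuous action of each of the subgroups above. Theorem \ref{thm:main} gives the same conclusion for the subgroup preserving a contact form, since this subgroup preserves the Reeb field, and for the subgroup of bundle automorphisms when $M$ is a principal circle bundle.
\end{example}

The central problem remains.

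\begin{question}
Does $\Diff_0(M)$ have automatic continuity? Can one always take $q=1$ in Theorem \ref{thm:cover}?
\end{question}

Two more modest questions concern the hypotheses of Theorem \ref{thm:main}.

\begin{question}
Is a homomorphism from $\Diff_0(M)$ to a separable group continuous along the flow of every smooth vector field, with no condition on its zeros?
\end{question}

\begin{question}
Does Theorem \ref{thm:main} hold for $C^r$ diffeomorphisms, with $1 \leq r < \infty$?
\end{question}

\section{General tools} \label{sec:tools}

For the rest of the paper, $M$ is a closed connected manifold of dimension $d \geq 2$, and $G = \Diff_0(M)$. This is a Polish group. We fix a countably syndetic set $W \subset G$ and write $G = \bigcup_{i \geq 1} g_i W$. For a compact set $K \subset M$, let $G(K)$ be the closed subgroup of elements of $G$ with support in $K$. We say that a statement holds for \emph{all small} $f$ in a subgroup $L$ if it holds on some neighborhood of the identity in $L$. This neighborhood may depend on all the choices made up to that point.

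The first lemma is standard.

\begin{lemma} \label{lem:dense}
Let $L$ be a Polish group and $\iota: L \to G$ a homomorphism. Then $\iota^{-1}(W^2)$ is dense in a neighborhood of the identity of $L$.
\end{lemma}

\begin{proof}
By the Baire category theorem, some set $S = \iota^{-1}(g_iW)$ is dense in a nonempty open set $O$. Then $S^{-1}S \subset \iota^{-1}(W^2)$ is dense in $O^{-1}O$.
\end{proof}

The next lemma abstracts the diagonal argument of \cite{RS, Rosendal, Mann1}. There it is applied to subgroups defined by supports; we will also apply it to centralizers.

\begin{lemma} \label{lem:coset}
Let $\mathcal{L}$ be a nonempty family of closed subgroups of $G$. Then there exists $L \in \mathcal{L}$ with the following property: for each $L' \in \mathcal{L}$ contained in $L$, the coset $bL'$ meets $W^2$ for all small $b \in L$.
\end{lemma}

\begin{proof}
Suppose not, and fix a complete metric on $G$. Starting with $x_0 = \id$ and any $L_0 \in \mathcal{L}$, we construct a decreasing sequence of cosets $x_iL_i$, with $L_i \in \mathcal{L}$, such that $x_i$ is within distance $2^{-i}$ of $x_{i-1}$ and $x_iL_i \cap g_iW = \emptyset$.

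Write $x = x_{i-1}$ and $L = L_{i-1}$. By assumption, there is $L' \in \mathcal{L}$ contained in $L$, and there are elements $b \in L$ arbitrarily close to the identity with $bL' \cap W^2 = \emptyset$. Set $L_i = L'$. If $xL'$ misses $g_iW$, set $x_i = x$. Otherwise, choose $t \in L'$ with $xt \in g_iW$, and set $x_i = xtbt^{-1}$, where $b$ is as above and so close to the identity that $x_i$ is within $2^{-i}$ of $x$. Then $x_iL' = xtbL' \subset xL$. This coset misses $g_iW$, because $(xt)^{-1}g_iW \subset W^2$.

The cosets are closed and nested, so each of them contains $\lim x_i$. This limit lies in no $g_iW$, a contradiction.
\end{proof}

We need a way to cut off diffeomorphisms. Given a Riemannian metric on $M$ and a smooth function $\chi: M \to [0,1]$, define, for small $f \in G$,
\[ f^\chi(p) = \exp_p \big( \chi(p) \exp_p^{-1}(f(p)) \big). \]
This map depends continuously on $f$ and equals $\id$ when $f = \id$, so it lies in $G$ for all small $f$. It fixes $p$ if $f(p) = p$ or $\chi(p) = 0$, and it agrees with $f$ at $p$ if $\chi(p) = 1$.

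The role of uniform perfectness will be played by the following theorem of Haller, Rybicki and Teichmann. Throughout, we set $k = 6(d+1)$.

\begin{proposition}[{\cite[Prop. 4]{HRT}}] \label{prop:HRT}
Let $K$ and $K'$ be compact subsets of $M$ with $K \subset \inte K'$, and let $O$ be a neighborhood of the identity in $G$. Then all small $f \in G(K)$ are products of $k$ commutators of elements of $G(K') \cap O$.
\end{proposition}

In more detail, their result gives $f = [\sigma_1(f), \exp X_1] \cdots [\sigma_k(f), \exp X_k]$, with all factors supported in $\inte K'$. The vector fields $X_i$ may be fixed in advance as close to zero as we wish in the $C^\infty$ topology. The maps $\sigma_i$ fix the identity and are smooth, hence continuous on a neighborhood of the identity in the Fr\'echet manifold $G(K)$.

\begin{definition}
A compact set $\Sigma \subset M$ is \emph{$n$-negligible} if it has a compact neighborhood $K$ such that all small $f \in G(K)$ lie in $W^n$.
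\end{definition}

Compact subsets of an $n$-negligible set are $n$-negligible, and so are all of its sufficiently small compact neighborhoods.

\begin{lemma} \label{lem:union}
\begin{enumerate}
\item If $\Sigma$ is $n$-negligible and $\Sigma'$ is $n'$-negligible, then $\Sigma \cup \Sigma'$ is $(n+n')$-negligible.
\item If $w \in W^2$ and $w(\Sigma)$ is $n$-negligible, then $\Sigma$ is $(n+4)$-negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $K$ and $K'$ be neighborhoods of $\Sigma$ and $\Sigma'$ as in the definition. Choose a compact neighborhood $K_0 \subset \inte K$ of $\Sigma$, and a function $\chi$ supported in $K$ and equal to $1$ on $K_0$. For small $f \in G(K_0 \cup K')$, we have $f^\chi \in G(K)$ and $(f^\chi)^{-1}f \in G(K')$, and both tend to the identity with $f$. For (2), conjugate by $w$.
\end{proof}

The following is a smooth version of the lemmas on small supports in \cite{Rosendal, Mann1, Mann2}, and the commutator trick in its proof comes from these papers.

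\begin{lemma} \label{lem:disjoint}
Every uncountable family $\mathcal{S}$ of pairwise disjoint, nonempty compact subsets of $M$ has an $8k$-negligible member.
\end{lemma}

\begin{proof}
The space of compact subsets of $M$ is separable in the Hausdorff metric. After discarding countably many members, we may therefore assume that $\mathcal{S}$ has no isolated points.

\medskip
\noindent \textit{Step 1.} Let $\Sigma \in \mathcal{S}$, and let $U$ be an open set containing $\Sigma$. We claim that there are disjoint compact sets $K, F \subset U$, with $K$ a neighborhood of a member of $\mathcal{S}$, such that $b\,G(F)$ meets $W^2$ for all small $b \in G(K)$.

Choose distinct members $\Sigma_i \subset U$ of $\mathcal{S} - \{\Sigma\}$ converging to $\Sigma$. Each $\Sigma_i$ is disjoint from the compact set $\Sigma \cup \bigcup_{j \neq i} \Sigma_j$. Thus, the $\Sigma_i$ have pairwise disjoint compact neighborhoods $K_i \subset U - \Sigma$ which also converge to $\Sigma$. The sets $F_i = \Sigma \cup \bigcup_{j \geq i} K_j$ are compact. Apply Lemma \ref{lem:coset} to the family of groups $G(F_i)$, and let $G(F_i)$ be the group it provides. Then $K = K_i$ and $F = F_{i+1}$ satisfy the claim.

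\medskip
\noindent \textit{Step 2.} Apply Step 1 with $U = M$ to obtain $K$ and $F$. Apply it again with $U = \inte K$ to obtain $K'$ and $F'$, where $K'$ is a neighborhood of some $\Sigma' \in \mathcal{S}$. For small $b, c \in G(K')$, there are $t \in G(F)$ and $t' \in G(F')$ such that $bt$ and $ct'$ lie in $W^2$. By disjointness of supports, $t$ commutes with $b$, $c$ and $t'$, and $t'$ commutes with $b$ and $c$. Hence
\[ [b,c] = [bt, ct'] \in W^8. \]
By Proposition \ref{prop:HRT}, the set $\Sigma'$ is $8k$-negligible.
\end{proof}

From now on, set $m = 8k+4$.

\begin{lemma} \label{lem:thin}
\begin{enumerate}
\item Let $\Sigma \subset M$ be compact. If there is a smooth flow $\psi_s$ on $M$ and $\delta>0$ such that the sets $\psi_s(\Sigma)$, for $0<s<\delta$, are pairwise disjoint, then $\Sigma$ is $m$-negligible.
\item Every thin set is $dm$-negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
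For (1), we may assume $\Sigma \neq \emptyset$. By Lemma \ref{lem:dense}, we may shrink $\delta$ so that each $\psi_s$ with $0<s<\delta$ lies in the closure of $W^2$. By Lemma \ref{lem:disjoint}, one of the sets $\psi_s(\Sigma)$ has an $8k$-negligible compact neighborhood $K$. If $w \in W^2$ is close enough to this $\psi_s$, then $w(\Sigma) \subset K$, and Lemma \ref{lem:union}(2) applies.

For (2), let $Z_0 \subset \cdots \subset Z_{d-1}$ be the skeleta of a complex as in the definition of thinness. We show by induction that $Z_i$ is $(i+1)m$-negligible. Let $K$ be an $im$-negligible compact neighborhood of $Z_{i-1}$, taking $K = \emptyset$ when $i = 0$. The set $\Sigma = Z_i - \inte K$ is a finite disjoint union of compact subsets of open $i$-simplices. These simplices are smoothly embedded discs of positive codimension, so there is a vector field on $M$ which is not tangent to them at any point of $\Sigma$. Let $\psi_s$ be its flow. As $p$ ranges over the open $i$-simplices, the map $(p,s) \mapsto \psi_s(p)$ is an immersion near $\Sigma \times \{0\}$, and it is injective on that compact set. It is therefore injective on $\Sigma \times (-\delta, \delta)$ for some $\delta > 0$. By (1), $\Sigma$ is $m$-negligible, and Lemma \ref{lem:union}(1) completes the induction.
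\end{proof}

\section{First case: rotations of a circle factor} \label{sec:first}

Write $S^1 = \R/\Z$. Suppose that an open subset of $M$ is identified with $V \times S^1$, where $V$ is a $(d-1)$-manifold, not necessarily compact or connected. Let $K \subset V$ be a compact $(d-1)$-dimensional submanifold, with possibly empty boundary. Write $R_t(x,y) = (x, y+t)$, and for $q \in \N$ let
\[ L_q = \{ f \in G(K \times S^1) \mid f \text{ commutes with } R_{1/q} \}. \]
These are closed subgroups of $G$, and $L_{q'} \subset L_q$ when $q$ divides $q'$.

\begin{proposition} \label{prop:periodic}
There exists $q_0 \in \N$ such that all small $f \in L_{q_0}$ lie in $W^{5m+16}$.
\end{proposition}

Theorem \ref{thm:cover} is the case $V = K = N$.

Here is the idea. Let $a$ be a rotation of very large order $q$. Away from a negligible set, $fa$ is conjugate to $a$, by the usual solution of a cohomological equation on a Rokhlin tower. We have no control over the conjugating map, but as in the constructions of Anosov and Katok \cite{AK}, only its coset modulo the centralizer of $a$ matters. Lemma \ref{lem:coset} provides a representative of this coset in $W^2$.

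\begin{proof}[Proof of Proposition \ref{prop:periodic}]
\textit{Step 1: choices.} We first extend the rotations to $M$. The hypersurface $\partial K \times S^1$ is two-sided, so it is $m$-negligible by Lemma \ref{lem:thin}(1). Choose a compact neighborhood $A$ of $\partial K$ in $V$ such that $A \times S^1$ is $m$-negligible. Choose compactly supported smooth functions $\kappa$ and $\kappa'$ on $V$ such that $\kappa = 1$ on $K$, the support of $\kappa'$ lies in $K$, and the support of $\kappa - \kappa'$ lies in $A$. Define commuting flows on $M$ by
\[ \rho_t(x,y) = (x, y + t\kappa(x)), \qquad \rho'_t(x,y) = (x, y+t\kappa'(x)), \]
extended by the identity. Then $\rho_t$ agrees with $R_t$ on $K \times S^1$, each $\rho'_t$ lies in every $L_q$, and
\begin{equation} \label{eq:shell}
\rho_s \rho'_{-s} \in W^m \quad \text{for all $s$ sufficiently close to } 0.
\end{equation}

Apply Lemma \ref{lem:coset} to the family $\{L_q\}$, and let $L_{q_0}$ be the group it provides. The set $K \times (q_0^{-1}\Z/\Z)$ has pairwise disjoint images under $\rho_s$ for $0<s<1/q_0$, so it is $m$-negligible. Choose $\eta>0$ such that $K \times J$ is $m$-negligible, where $J \subset S^1$ is the closed $\eta$-neighborhood of $q_0^{-1}\Z/\Z$.

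By Lemma \ref{lem:dense}, the set $\{\tau \in \R \mid \rho_\tau \in W^2\}$ is dense in an open interval about $0$. Fix a multiple $q$ of $q_0$ such that $1/q$ lies in this interval and $1/q < \eta$, and set
\[ a = \rho_{1/q}. \]
Since $a$ agrees with $R_{1/q}$ on $K \times S^1$, it normalizes $L_{q_0}$ and commutes with every element of $L_q$.

\medskip
\noindent \textit{Step 2: a conjugacy.} We claim that, for all small $f \in L_{q_0}$,
\begin{equation} \label{eq:conj}
fa = e\, w a w^{-1} \quad \text{for some } e \in W^m \text{ and } w \in W^2.
\end{equation}

Choose a smooth $1/q_0$-periodic function $S^1 \to [0,1]$ which equals $1$ outside $J$ and vanishes on $[-\eta/2, \eta/2]$. Regard it as a function on a neighborhood of $K \times S^1$, and extend it to a smooth function $\chi: M \to [0,1]$. Use a Riemannian metric on $M$ that is invariant under the rotations near $K \times S^1$. With these choices, $g^\chi \in L_{q_0}$ for all small $g \in L_{q_0}$.

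For small $f \in L_{q_0}$, define $b_0, \ldots, b_{q+1} \in L_{q_0}$ by
\[ b_0 = \id, \qquad b_{i+1} = (f a b_i a^{-1})^\chi. \]
As $q$ is fixed, these are well defined and tend to the identity with $f$. If $\chi(p) = 0$, then $b_i(p) = p$ for all $i$. In general, for given $f$, the point $b_{i+1}(p)$ is determined by $p$ and $b_i(a^{-1}p)$. Induction on $i$ now shows that $b_{i+1}(p) = b_i(p)$ whenever $\chi(a^{-j}p) = 0$ for some $0 \leq j \leq i$. Since $1/q<\eta$, every orbit of $a$ in $K \times S^1$ contains a zero of $\chi$. Thus $b_{q+1} = b_q$, and $b = b_q$ satisfies
\[ b = (f a b a^{-1})^\chi. \]

It follows that $b$ agrees with $faba^{-1}$ outside $K \times J$. That is, $c = b^{-1} f a b a^{-1}$ is supported in $K \times J$. Rearranging,
\[ fa = (bcb^{-1})(bab^{-1}). \]
As $f$ tends to the identity, so does $e = bcb^{-1}$, and its support eventually lies in any given neighborhood of $K \times J$. Hence $e \in W^m$ for all small $f$. By the choice of $q_0$, for all small $f$ there is also $t \in L_q$ such that $w = bt$ lies in $W^2$. Since $t$ commutes with $a$, we have $bab^{-1} = waw^{-1}$. This proves \eqref{eq:conj}.

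\medskip
\noindent \textit{Step 3: conclusion.} We use \eqref{eq:conj} twice, first to control $a$ and then to control $f$. Choose $\tau$ with $\rho_\tau \in W^2$, so close to $1/q$ that $s = \tau - 1/q$ satisfies \eqref{eq:shell} and $f = \rho'_s$ satisfies \eqref{eq:conj}. Then
\[ e\,waw^{-1} = \rho'_s a = (\rho_s\rho'_{-s})^{-1} \rho_\tau \in W^{m+2} \]
for some $e \in W^m$ and $w \in W^2$, and so $a \in W^{2m+6}$. Now for any small $f \in L_{q_0}$, with its own $e$ and $w$, equation \eqref{eq:conj} gives
\[ f = e\, w a w^{-1} a^{-1} \in W^{m + 4 + 2(2m+6)} = W^{5m+16}. \qedhere \]
\end{proof}

\section{General case} \label{sec:general}

Let $X$ be a vector field with thin zero set. Its flow need not have any closed orbits. To reduce to the previous section, we cut $M$ along a negligible set into small pieces, and close up the flow in each piece to a rotation of a solid torus. The added part of each solid torus will lie in the negligible set.

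\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B$ be the open unit ball in $\R^{d-1}$. By a \emph{flow box} we mean an open subset of $M$ with coordinates $(x,y) \in B \times (0, \frac12)$ in which $X$ is a nonzero constant multiple of $\partial/\partial y$. Every point where $X \neq 0$ lies in a flow box.

By Lemma \ref{lem:thin}(2), the zero set of $X$ has a $dm$-negligible compact neighborhood $Z$. Take a smooth triangulation of $M$ so fine that each closed $d$-simplex lies in $Z$ or in a flow box. Let $\mathcal{T}$ be the set of closed $d$-simplices not contained in $Z$, and fix a flow box containing each of them. By Lemma \ref{lem:thin}(2) again, the $(d-1)$-skeleton has a $dm$-negligible compact neighborhood $T$. For each $\sigma \in \mathcal{T}$, choose smoothly embedded closed balls $D_\sigma$ and $D'_\sigma$ with
\[ \sigma - \inte T \subset D_\sigma \subset \inte D'_\sigma, \qquad D'_\sigma \subset \inte \sigma. \]
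The complement of $\bigcup_\sigma D_\sigma$ lies in $Z \cup T$, which is $2dm$-negligible.

\medskip
\noindent \textit{Step 1: closing up.} Fix $\sigma \in \mathcal{T}$. Its flow box coordinates identify $\sigma$ with a subset of $B \times (0, \frac12) \subset B \times S^1$. We claim that there is an embedding
\[ j_\sigma: B \times S^1 \to \inte \sigma \]
which, under this identification, is the identity on $D'_\sigma$. Since $\inte\sigma$ is diffeomorphic to $\R^d$ and $d \geq 2$, there is some embedding $j: B \times S^1 \to \inte \sigma$. After composing with a reflection of $S^1$ if necessary, the restriction $j|_{D'_\sigma}$ and the inclusion are two equally oriented embeddings of a closed ball in $\inte \sigma$. By the disc theorem \cite[Ch. 8, Thm. 3.1]{Hirsch}, a diffeomorphism of $\inte \sigma$ carries the first to the second. Its composition with $j$ is the required map.

The images of the maps $j_\sigma$ are disjoint, so together they identify an open subset of $M$ with $V \times S^1$, where $V$ is a finite disjoint union of copies of $B$. In the copy corresponding to $\sigma$, choose a closed round ball $K_\sigma$ whose interior contains the projection of $\sigma$ to $B$. Let $K = \bigcup_\sigma K_\sigma$, and let $q_0$ be given by Proposition \ref{prop:periodic} for this $V$ and $K$.

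\medskip
\noindent \textit{Step 2: factoring a symmetry.} Let $f \in \Diff(M,X)$ be small, and fix $\sigma \in \mathcal{T}$. Choose a compact interval $I \subset (0, \frac12)$ with $\sigma \subset K_\sigma \times I$. Since $f$ is small, it maps $K_\sigma \times I$ into the flow box. Since it preserves $\partial/\partial y$, it has the form
\[ f(x,y) = (x + u(x),\, y + v(x)) \quad \text{on } K_\sigma \times I, \]
where $u$ and $v$ tend to zero in the $C^\infty$ topology as $f$ tends to the identity. Let $\lambda$ be a smooth function on $B$, independent of $f$, which is supported in $K_\sigma$ and equal to $1$ on the projection of $\sigma$. The formula
\[ (x,y) \mapsto (x + \lambda(x)u(x),\, y + \lambda(x)v(x)) \]
defines a diffeomorphism of $B \times S^1$ that is supported in $K_\sigma \times S^1$ and commutes with all rotations. Transport it to $M$ by $j_\sigma$, and let $\tilde f$ be the product of the resulting diffeomorphisms over all $\sigma \in \mathcal{T}$. Then $\tilde f$ lies in $L_{q_0}$ and tends to the identity with $f$. By Proposition \ref{prop:periodic}, $\tilde f \in W^{5m+16}$ for all small $f$.

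For small $f$ we also have $f(D_\sigma) \subset D'_\sigma$. As $j_\sigma$ is the identity on $D'_\sigma$, the maps $\tilde f$ and $f$ then agree on $D_\sigma$. Thus $\tilde f^{-1} f$ is supported in $Z \cup T$. It tends to the identity with $f$, so it lies in $W^{2dm}$ for all small $f$.

We conclude that all small $f \in \Diff(M,X)$ lie in $W^n$, where $n = (2d+5)m + 16$. Although the triangulation and the solid tori depend on $W$, this exponent depends only on $d$.
\end{proof}

\end{document}
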